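# A short proof of the comparison of $L_2$-torsions for manifolds with boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burghelea, Friedlander and Kappeler computed the quotient of the analytic and the Reidemeister torsion of a compact manifold with boundary, with coefficients in a unitary flat bundle of Hilbert modules. We give a short proof of their theorem. It needs no Witten deformation, and it proves the closed case instead of assuming it. The main step is a deformation of the mapping cone of the Whitney map, along which the Laplacian stays invertible and the torsion stays constant.

**Contents.** 0. Introduction. 1. Torsion of complexes of Hilbert modules. 2. The relative torsion of a bordism. 3. Applications. Appendix: On the determinant class hypothesis.

## 0. Introduction

We give a new proof of the main theorem of [BFK1]. We begin with the notation needed to state it.

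Let $\mathcal A$ be a von Neumann algebra with a finite faithful normal trace. All operators are $\mathcal A$-linear, and $\operatorname{Tr}$, $\dim$, $\det$ are taken in the von Neumann sense. Real modules are tacitly complexified.

A *bordism* is a compact $n$-manifold $M$ whose boundary components are divided into two sets, $\partial_-M$ and $\partial_+M$. It carries a Riemannian metric which is a product near $\partial M$, and a flat bundle $\mathcal F$ of $\mathcal A$-Hilbert modules of finite type with parallel inner product. For a closed manifold $Y$, let $\chi(Y;\mathcal F)$ be the sum of $\chi(Y_k)\dim\mathcal F|_{Y_k}$ over its components $Y_k$.

Let $\Omega$ be the complex of smooth $\mathcal F$-valued forms whose pullback to $\partial_-M$ vanishes. Let $\Delta_q$ be the Laplacians, with relative boundary conditions on $\partial_-M$ and absolute ones on $\partial_+M$.

A *triangulation* $\tau$ is either a smooth simplicial triangulation or a generalized triangulation in the sense of [BFK1], whose cells are the unstable manifolds of a Morse–Smale gradient. It gives a cochain complex $C=C_\tau$ of $(M,\partial_-M)$, the orthogonal sum of one fiber of $\mathcal F$ for each cell, and an integration map $I:\Omega\to C$. Let $H^q(I)$ be the induced isomorphism from harmonic forms to reduced cohomology. Put
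$$\log T_{an}=\tfrac12\sum_q(-1)^{q+1}q\log\det{}'\Delta_q,\qquad \log T_{met}=-\sum_q(-1)^q\log\det H^q(I).$$
Define $T_{comb}$ like $T_{an}$, using the Laplacians of $C$, and set $T_{Re}=T_{comb}T_{met}$. The bordism is of *determinant class* if $\log\lambda$ is integrable on $(0,1]$ for the spectral measures of all these Laplacians.

**Theorem 3.1.** *If $M$ is of determinant class, then for every triangulation*
$$\log T_{an}-\log T_{Re}=\tfrac14\chi(\partial M;\mathcal F)\log 2 .$$

*Remark.* This is Theorem 3.1 of [BFK1], where $(M,\emptyset,\partial M)$ and $\partial M$ are also assumed to be of determinant class. In finite rank it is due to Cheeger [Ch] and Müller [Mü] for closed manifolds, and to Lück [Lü] and Vishik [Vi] in general. The closed case for Hilbert modules is the main theorem of [BFKM].

The proof in [BFK1] and its extension in [Wa] take the closed case as input. In addition, they analyze the small and the large spectrum of the Witten Laplacian. Braverman's short proof [Br], for closed manifolds and finite rank, quotes the asymptotics of the small eigenvalues and of determinants of elliptic operators with parameter. We use none of these. Besides basic operator theory and Morse theory, we use only the facts (A)–(C) of §2.1, which say that the two torsions are well defined.

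We work with a real number $R(M)$, defined for every bordism, which equals $\log T_{an}-\log T_{Re}$ in the determinant class case. Let $Y$ be a union of components of $\partial_+M_1$, identified, together with its metric and bundle, with a union of components of $\partial_-M_2$. Let $M=M_1\cup_YM_2$. The remaining boundary components keep their signs.

**Theorem 2.3.** $R(M)=R(M_1)+R(M_2)-\frac12\chi(Y;\mathcal F)\log2$.

*Remark.* The closest earlier work is Vishik's [Vi]. In finite rank, he proves a gluing formula by moving transmission conditions and deduces the Ray–Singer conjecture from it. He controls the endpoints of the deformation with a finite-dimensional mapping cone. Lesch [Le] simplified the analysis by a gauge transformation which fixes the domain. We use both the transmission conditions and the gauge transformation. Expressing $T_{an}/T_{Re}$ as the torsion of a cone is an idea of Carey, Mathai and Mishchenko [CMM], developed in [BFK2].

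The arguments of [Vi] and [Le] require discrete spectrum, which Hilbert modules do not provide. Our contribution is to deform the entire cone of the Whitney map. This complex has a spectral gap throughout the deformation, endpoints included. Thus neither small spectrum nor cohomology has to be followed, and the variation of the torsion is simply zero.

Theorem 3.1 follows from Theorem 2.3 by a short surgery argument. It yields in turn the gluing formulas of [BFK1], which concern Conjecture 7.6 of [LL]. Let $\mathcal H_{an}$ be the reduced cohomology sequence
$$\cdots\to H^q(M_2,\partial_-M_2)\to H^q(M,\partial_-M)\to H^q(M_1,\partial_-M_1)\to\cdots,$$
with the displayed terms in degrees $3q,3q+1,3q+2$ and normed by harmonic forms.

**Theorem 3.2.** *Let $M_1$ and $M_2$ be of determinant class. Then $M$ is of determinant class if and only if $\mathcal H_{an}$ is. In that case*
$$\log T_{Re}(M)=\sum_{j=1,2}\log T_{Re}(M_j)+\log T(\mathcal H_{an}),$$
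$$\log T_{an}(M)=\sum_{j=1,2}\log T_{an}(M_j)+\log T(\mathcal H_{an})-\tfrac12\chi(Y;\mathcal F)\log2 .$$

Section 1 proves the algebraic lemmas and a variation formula. Section 2 introduces $R$ and proves Theorem 2.3. Section 3 deduces Theorems 3.1 and 3.2. The appendix shows that gluing need not preserve determinant class.

## 1. Torsion of complexes of Hilbert modules

A complex is *acyclic* if $\ker d=\operatorname{im}d$, without closure. The cone of a cochain map $f:C\to K$ is
$$\operatorname{Cone}(f)^q=K^q\oplus C^{q+1},\qquad d=\begin{pmatrix}d_K&f\\0&-d_C\end{pmatrix}.$$
We call $f$ an *equivalence* if its cone is acyclic, that is, if $f$ is bijective on unreduced cohomology. The letter $H$ denotes reduced cohomology.

### 1.1. Finite complexes

*Finite* means of finite von Neumann dimension, with bounded maps. For a map $f:V\to W$ of finite modules, let $\det f\in[0,\infty)$ be the Fuglede–Kadison determinant of $|f|$ on $(\ker f)^\perp$. It obeys two rules.

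**(D1)** If $f$ has dense image and $g$ is injective, then $\det gf=\det g\,\det f$.

**(D2)** If $V'\supset\ker f$ is a closed submodule, then $f'':V/V'\to W/\overline{fV'}$ is injective, and $\det f=\det(f|_{V'})\det f''$.

By polar decomposition, (D1) is the multiplicativity theorem of [FK]. In (D2), injectivity is a dimension count. The formula follows from (D1) by factoring the triangular matrix of $f$. The unipotent factor is conjugate to its square, so its determinant is $1$.

A finite complex $K$ is of determinant class if all $\det d^q$ are positive. This holds if $K$ is acyclic. We then put
$$\rho(K)=\log T(K)=\sum_q(-1)^q\log\det d^q ,$$
which agrees with the expression by Laplacians. Applying (D2) to $\ker d\subset K$, and then (D1), we obtain for an isomorphism $G:K\to K'$ of acyclic complexes
$$\rho(K')-\rho(K)=-\sum_q(-1)^q\log\det G^q.\tag{1.1}$$

The next lemma is Milnor's sum formula [Mi], which was extended to Hilbert modules in [BFK1]. We give a direct proof.

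**Lemma 1.1.** *Let $A$ be a closed subcomplex of a finite complex $K$, and let $Q=K/A$. The reduced cohomology sequence $\mathcal H$, with maps $i_*,p_*,\partial$, is weakly exact. If $A$ and $Q$ are of determinant class, then $K$ is so if and only if $\mathcal H$ is, and in that case*
$$\rho(K)=\rho(A)+\rho(Q)+\rho(\mathcal H).$$
*If $K$ is acyclic, then $A$ is of determinant class if and only if $Q$ is.*

*Proof.* Write $Z=\ker d$ and $B=\overline{\operatorname{im}d}$ in $K$, with subscripts for $A$ and $Q$. For closed submodules $U,V\subset K^q$ put $[U,V]=\det(U\to K^q/V)$. This is symmetric in $U$ and $V$: if $P_U,P_V$ are the orthogonal projections, then $P_UP_VP_U$ and $P_VP_UP_V$ have the same spectral measure on $(0,1)$.

Under $d$, the filtration $\overline{A+Z}\subset d^{-1}A\subset K$ has images with closures $B_A\subset B\cap A\subset B$. For the middle term this is a dimension count, since $K/d^{-1}A\to B/(B\cap A)$ is injective with dense image. The middle graded piece of $d$ is the map $H_Q/\overline{\operatorname{im}p_*}\to\ker i_*$ induced by $\partial$. By (D2) it is injective with dense image, which gives weak exactness at $H_Q$ and $H_A$.

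Let $e_q$ and $e'_q$ be the determinants of the outer pieces, $\overline{A+Z}/Z\to B_A$ and $K/d^{-1}A\to B/(B\cap A)$. By (D2) and (D1),
$$\det d_K^q=e_q\,\det\partial^q\;e_q',\qquad \det d_A^q=e_q\,[A^q,Z^q],\qquad \det d_Q^q=e'_q\,[B^{q+1},A^{q+1}].$$

Now put $V=\overline{Z_A+B}$ and $\gamma_q=[V^q,A^q]$. Apply (D2) to $Z\to Q$ and the submodule $V$, whose image has closure $B_Q$. This gives weak exactness at $H_K$, and
$$[Z^q,A^q]=\gamma_q\det p_*^q .$$
Applying (D1) to $B\to V/Z_A\to Q$ gives
$$[B^q,A^q]=\gamma_q[B^q,Z_A^q]=\gamma_q[Z_A^q,B^q]=\gamma_q\det i_*^q .$$
The remaining assertions follow from these five identities. In the alternating sum the $\gamma_q$ cancel. If $K$ is acyclic, then $e_q,e_q'>0$ and $\det i_*=\det p_*=1$, so each of the two conditions says that all $\gamma_q$ are positive. $\square$

For an equivalence $f$, put $\rho(f)=\rho(\operatorname{Cone}f)$.

**Lemma 1.2.** *Let $f:C\to K$ be an equivalence of finite complexes.*

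(a) *$C$ is of determinant class if and only if $K$ is. In that case $\rho(f)=\rho(K)-\rho(C)-\sum(-1)^q\log\det H^q(f)$.*

(b) *If $f$ is an isomorphism, then $\rho(f)=-\sum(-1)^q\log\det f^q$.*

(c) *For a second equivalence $g:K\to K'$, we have $\rho(gf)=\rho(g)+\rho(f)$.*

(d) *$\rho(f)$ depends only on the map induced on unreduced cohomology.*

*Proof.* (a) Apply Lemma 1.1 to $K\subset\operatorname{Cone}f$.

(b) By (1.1) we may take $f=1$. The differential of its cone is conjugate to $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ by $\left(\begin{smallmatrix}1&0\\-d&1\end{smallmatrix}\right)$, so $\rho(1)=0$.

(c) By Lemma 1.1, the map $\left(\begin{smallmatrix}f&1\\0&g\end{smallmatrix}\right)$ has torsion $\rho(f)+\rho(g)$. One row operation and one column operation turn it into $\left(\begin{smallmatrix}0&1\\-gf&0\end{smallmatrix}\right)$. By (1.1) they do not change its torsion.

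(d) The cones of homotopic maps are conjugate by a unipotent matrix, so their torsions agree. An acyclic complex has a bounded contraction, so every equivalence has a homotopy inverse. By (c), it remains to show that $\rho(u)=0$ if $u:C\to C$ induces the identity.

On $Z=\ker d$ write $u-1=dk$, where $k:Z\to Z^\perp$ is bounded by the closed graph theorem. Extend $k$ by zero. Then $u'=u-dk-kd$ is the identity on $Z$. It is also the identity on $C/Z$, because $du'=u'd=d$. By (b) and (D2), $\rho(u)=\rho(u')=0$. $\square$

### 1.2. Unbounded complexes

Now let $d$ be closed and densely defined, and let $D=d+d^*$. We assume that $(i+D)^{-1}$ lies in some Schatten class $L^p$. By the resolvent identity, its $L^p$ norm stays bounded under uniformly bounded self-adjoint perturbations of $D$. The complex is acyclic exactly when $D$ has a bounded inverse.

Let $N$ be the degree operator, and let $\operatorname{Str}=\operatorname{Tr}((-1)^N\,\cdot\,)$. A function of $t$ *has an expansion* if it equals $\sum_{j=0}^ma_jt^{-j/2}+O(t^{1/2})$ as $t\to0$.

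Suppose $K$ is acyclic and $\Theta(t)=\operatorname{Str}(Ne^{-tD^2})$ has an expansion. Put $\zeta(s)=\operatorname{Str}(N|D|^{-2s})$ and $\rho(K)=\rho(d)=\frac12\zeta'(0)$. This extends the previous definition. The Mellin transform gives
$$2\rho(K)=\int_0^1\Big(\Theta-\sum_j a_jt^{-j/2}\Big)\frac{dt}t+\int_1^\infty\Theta\,\frac{dt}t-\Gamma'(1)a_0-\sum_{j\ge1}\frac{2a_j}j.\tag{1.2}$$

We shall use the Fourier representation
$$e^{-tD^2}=(4\pi t)^{-1/2}\int_{\mathbb R} e^{-s^2/4t}e^{isD}\,ds.\tag{1.3}$$
For bounded self-adjoint $V$, Duhamel's formula gives $\|e^{is(D+V)}-e^{isD}\|\le|s|\,\|V\|$, both in operator norm and in trace norm. Hence, in either norm,
$$\|e^{-t(D+V)^2}-e^{-tD^2}\|\le2\sqrt t\,\|V\|.\tag{1.4}$$

In particular, let $f:C\to E$ be a bounded cochain map from a finite complex into the domain of $d_E$. The operator $D$ of its cone differs from $D_E\oplus0$ by a bounded operator of finite von Neumann rank. Therefore
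$$e^{-tD^2}=\big(e^{-tD_E^2}\oplus1\big)+O(t^{1/2})\quad\text{in trace norm},\tag{1.5}$$
with a constant depending only on $\dim C$, $\|f\|$ and $\|d_C\|$.

The following lemma is an abstract form of the variation formula of Ray and Singer [RS].

**Lemma 1.3.** *Let $d$ be acyclic, and let $G_u$, $a\le u\le b$, be a norm-$C^1$ family of bounded invertible operators of degree $0$. Put $d_u=G_udG_u^{-1}$ and $\beta_u=\dot G_uG_u^{-1}$. Assume that $\rho(d_a)$ and $\rho(d_b)$ are defined. Assume also that $\operatorname{Re}\operatorname{Str}(\beta_ue^{-tD_u^2})$ has an expansion with continuous coefficients, uniform remainder and constant term $c(u)$. Then*
$$\rho(d_b)-\rho(d_a)=-\int_a^bc(u)\,du .$$

*Proof.* The orthogonal projection $P_u$ onto $\ker d_u=G_u\ker d$ is $C^1$ in $u$. Let $h_u=D_u^{-1}P_u$. It inverts $d_u$ on $\ker d_u$ and takes values in $(\ker d_u)^\perp$. For fixed $v$ and $G=G_uG_v^{-1}$ we therefore have
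$$h_u=(1-P_u)\,Gh_vG^{-1}P_u .$$
Thus $h_u$ is $C^1$ in operator norm and in $L^p$. Differentiate at $u=v$. Since $P\dot PP=0=(1-P)\dot P(1-P)$, we obtain
$$(1-P)\dot hP=(1-P)[\beta,h]P.$$

We have $D^{-2}=h^*h\oplus hh^*$, and $h$ intertwines the two summands and lowers the degree by one. Hence $\zeta(s)=\operatorname{Str}(h^*h)^s$. For large real $s$ it follows that
$$\dot\zeta(s)=2s\operatorname{Re}\operatorname{Str}\big((h^*h)^{s-1}h^*[\beta,h]\big)=-2s\operatorname{Re}\operatorname{Str}\big(\beta|D|^{-2s}\big).$$
To justify differentiation under the trace, write $x^s=x^mx^{s-m}$ with an integer $m\ge p$, and approximate $x^{s-m}$ in $C^1$ by polynomials.

By the Mellin transform, $\operatorname{Re}\operatorname{Str}(\beta_u|D_u|^{-2s})$ continues analytically to $s=0$, uniformly in $u$, with value $c(u)$. Integrate in $u$ and differentiate at $s=0$. $\square$

## 2. The relative torsion of a bordism

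### 2.1. Definition and invariance

Let $E=E(M)$ be the complex of $L_2$-forms whose differential is the closure of $d$ on $\Omega$. Its Laplacians are the $\Delta_q$. Split it as $E=E_{sm}\oplus E_{la}$ according to the parts $[0,1]$ and $(1,\infty)$ of their spectrum. The complex $E_{la}$ is acyclic. We use three standard facts.

**(A) Heat kernels** ([Gi]; [BFKM, §2] for Hilbert modules). On a closed manifold the heat kernel is smooth. On the diagonal it is asymptotic to $\sum_{j\ge0}t^{j-n/2}e_j(x)\otimes1_{\mathcal F}$, where the $e_j$ are the local coefficients for scalar-valued forms. This holds uniformly along smooth paths of metrics. By reflection in the product boundary, each $\operatorname{Tr}e^{-t\Delta_q}$ on a bordism has an expansion, and $E_{sm}$ is finite and continuously contained in $\Omega$.

**(B) De Rham's theorem** ([Wh, Ch. IV], [Do]; [BZ] and its appendix for unstable manifolds). The map $I:\Omega\to C_\tau$ is a continuous cochain map. It respects the canonical identifications of the unreduced cohomology of both complexes with the cohomology of $(M,\partial_-M)$ with local coefficients $\mathcal F$. The proof does not depend on the rank of $\mathcal F$.

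For simplicial $\tau$, the Whitney map $W:C\to\Omega$ is a cochain map with $IW=1$. It sends the cochain with value $w$ on $\sigma=[v_0,\dots,v_q]$ to
$$q!\sum_i(-1)^i\phi_{v_i}\,d\phi_{v_0}\wedge\cdots\widehat{d\phi_{v_i}}\cdots\wedge d\phi_{v_q}\otimes w .$$
Here $(\phi_v)$ is a smooth partition of unity subordinate to the open stars, and $w$ is extended as a parallel section over the open star of $\sigma$.

**(C) Combinatorial invariance** ([Mi, §§7–9]; see also [Qi]). The cellular $\mathbb Z\pi_1$-complexes of any two triangulations are related by a simple chain equivalence, which induces the canonical identification in cohomology.

The cone of a simple equivalence is stably carried to a sum of complexes $\mathbb Z\pi_1\xrightarrow{1}\mathbb Z\pi_1$ by elementary matrices and diagonal matrices with entries in $\pm\pi_1$. Since the holonomy is unitary, (1.1) shows that the induced map of cochains has $\rho=0$.

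**Definition.** The *relative torsion* of $M$ is $R(M)=\rho(E_{la})-\rho(I|_{E_{sm}})$.

This makes sense because $E_{sm}\subset\Omega$ induces a bijection on unreduced cohomology. Indeed, $d^*\Delta^{-1}$ contracts $E_{la}$, and it preserves $\Omega\cap E_{la}$ by elliptic regularity.

**Proposition 2.1.**

(i) *$R(M)$ is independent of the triangulation.*

(ii) *The analytic and combinatorial determinant class conditions are equivalent. If they hold, then $R(M)=\log T_{an}-\log T_{Re}$.*

(iii) *For simplicial $\tau$, the complex $L(M)=\operatorname{Cone}(W:C\to E)$ is acyclic, and $R(M)=\rho(L(M))$.*

*Proof.* Statement (i) follows from (B), (C) and Lemma 1.2(c),(d).

For (ii), Lemma 1.2(a) gives the equivalence and the formula $\rho(I|_{E_{sm}})=\log T_{Re}-\rho(E_{sm})$. On the other hand, $\log T_{an}=\rho(E_{sm})+\rho(E_{la})$.

For (iii), let $\Pi$ be the projection onto $E_{sm}$. Then $W-\Pi W=dk+kd$, where $k=d^*\Delta^{-1}(1-\Pi)W$. So $\Pi W:C\to E_{sm}$ is inverse to $I|_{E_{sm}}$ on unreduced cohomology, and its torsion is $-\rho(I|_{E_{sm}})$ by Lemma 1.2. Hence the cone of $\Pi W:C\to E$ is acyclic, with torsion $R(M)$.

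The family $G_u=\left(\begin{smallmatrix}1&-uk\\0&1\end{smallmatrix}\right)$, $0\le u\le1$, conjugates this cone to $L(M)$ through cones. Since $\beta_u$ is off-diagonal, (1.5) gives $c(u)=0$ in Lemma 1.3. $\square$

**Proposition 2.2.** *For closed $M$, $R(M)$ is independent of the metric.*

*Proof.* We argue as in [RS]. Join two metrics by a path $g_u$, with Hodge operators $*_u$ defined by local orientations. Put $\alpha=*_u^{-1}\dot*_u$. The bundle map $(*_0^{-1}*_u)^{1/2}$ is an isometry $L_2(g_u)\to L_2(g_0)$. Extend it by the identity of $C$ to an operator $G_u$ on $L(M)$. Then $G_u^{-1}(\beta_u+\beta_u^*)G_u=\alpha\oplus0$. By (1.5), $2c(u)$ is the constant term of $\operatorname{Str}(\alpha e^{-t\Delta_{g_u}})$.

For odd $n$ there is no constant term, by (A). For even $n$, the local operator $*$ preserves parity and commutes with $e_{n/2}(x)$. It anticommutes with $\alpha$, as one sees by differentiating $**=\pm1$. So the supertrace of $\alpha e_{n/2}(x)$ vanishes pointwise. Apply Lemma 1.3. $\square$

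### 2.2. Cutting along a hypersurface

**Theorem 2.3.** *For $M=M_1\cup_YM_2$ as in the introduction,*
$$R(M)=R(M_1)+R(M_2)-\tfrac12\chi(Y;\mathcal F)\log2 .$$

*Proof.* Write $\chi=\chi(Y;\mathcal F)$. Choose a simplicial triangulation in which $M_1$, $M_2$ and $Y$ are subcomplexes. On the Hilbert module $L=L(M)$ we have $1=p_1+p_2+p_Y$. Here $p_Y$ projects onto the cochains on simplices of $Y$. The operator $p_j$ projects onto the forms on $M_j$ together with the cochains on the remaining simplices of $M_j$. For $0<\theta<\pi/2$ put
$$G_\theta=\cos\theta\;p_1+\sin\theta\;p_2+p_Y,\qquad d_\theta=G_\theta\, d\,G_\theta^{-1}.$$

**(I) The family extends to $0\le\theta\le\pi/2$.** Write $d=d^E+v$, where $v$ consists of $W$ and the differential of $C$. The operator $v$ preserves the ranges of $p_1$ and $p_2$. Conjugation by $G_\theta$ multiplies its blocks $p_1vp_Y$ and $p_2vp_Y$ by $\cos\theta$ and $\sin\theta$, and changes nothing else. The result $v_\theta$ is norm continuous on $[0,\pi/2]$.

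For $0\le\theta\le\pi/2$, let $d^E_\theta$ be the closure of the exterior derivative on pairs $(\omega_1,\omega_2)$ of smooth forms on $M_1$ and $M_2$, with zero pullback to $\partial_-M$, such that
$$\sin\theta\;i_Y^*\omega_1=\cos\theta\;i_Y^*\omega_2 .\tag{2.1}$$
By Stokes' theorem and mollification near $Y$, pairs with equal pullbacks lie in the domain of $d^E$. Hence $d^E_\theta=G_\theta d^EG_\theta^{-1}$ for $0<\theta<\pi/2$, and $d_\theta=d_\theta^E+v_\theta$ is the required extension.

At $\theta=0$ we obtain $L(M_1)\oplus L(M_2)$, on the ranges of $p_1+p_Y$ and $p_2$. At $\theta=\pi/2$ we obtain the analogous sum with the boundary conditions on $Y$ exchanged, on the ranges of $p_1$ and $p_2+p_Y$. By Proposition 2.1(iii), every $d_\theta$ is acyclic.

Identify the two collars of $Y$ with $Y\times[0,4\epsilon)$, with normal coordinate $r$. A pair of forms on the collars is then a single form with values in $\mathcal F\otimes\mathbb C^2$. Condition (2.1) says that its pullback to $r=0$ lies in the range of $\ell_\theta$, the orthogonal projection of $\mathbb C^2$ onto the line through $(\cos\theta,\sin\theta)$.

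Choose a cutoff function $\varphi(r)$, supported in the collar and equal to $1$ near $0$. Let $U_\theta=\exp(\theta\varphi J)$, where $J$ is the rotation of $\mathbb C^2$ by $\pi/2$, and extend $U_\theta$ by the identity to $L$. It is unitary, and
$$U_\theta^{-1}d^E_\theta U_\theta=d^E_0+\theta\,d\varphi\wedge J,$$
domains included. Consequently
$$U_\theta^{-1}D_\theta U_\theta-D_0\quad\text{is bounded and norm continuous on }[0,\pi/2].\tag{2.2}$$
The same holds for $D^E_\theta=d_\theta^E+(d_\theta^E)^*$. In particular, the resolvents of all these operators are uniformly bounded in some $L^p$.

**(II) Heat traces.** We claim that for $a=N,p_1,p_2$, uniformly in $\theta$,
$$\operatorname{Str}(ae^{-tD_\theta^2})=\cos^2\theta\,\operatorname{Str}(ae^{-tD_0^2})+\sin^2\theta\,\operatorname{Str}(ae^{-tD_{\pi/2}^2})+O(t^{1/2}).\tag{2.3}$$
By (1.5), it suffices to prove this for $D_\theta^E$. We use finite propagation speed, as in [CGT].

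Let $\psi(r)$ be smooth and constant outside a smaller collar. Multiplication by $\psi$ preserves the domain of $D^E_\theta$, and $[D^E_\theta,\psi]$ is Clifford multiplication by $d\psi$. The usual energy estimate therefore shows that $e^{isD_\theta^E}$ propagates with speed at most $1$ in $r$.

Let $|s|\le\epsilon$. A form vanishing on $\{r<2\epsilon\}$ does not reach $Y$, so its evolution is independent of $\theta$. A form supported in $\{r\le2\epsilon\}$ stays in the collar, so it evolves by
$$e^{isD_{abs}}\otimes\ell_\theta+e^{isD_{rel}}\otimes(1-\ell_\theta).$$
Here $D_{abs}$ and $D_{rel}$ are the operators on $Y\times[0,\infty)$ with absolute and relative boundary conditions. The diagonal entries of $\ell_\theta$ are $\cos^2\theta$ and $\sin^2\theta$. Hence, for $j=1,2$ and $|s|\le\epsilon$,
$$p_j\Big(e^{isD^E_\theta}-\cos^2\theta\,e^{isD^E_0}-\sin^2\theta\,e^{isD^E_{\pi/2}}\Big)p_j=0 .$$

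Insert in (1.3) a smooth cutoff supported in $[-\epsilon,\epsilon]$ and equal to $1$ near $0$. For every $m$ and $t\le1$, this changes $e^{-tx^2}$ by at most $C_m\,t\,(1+x^2)^{-m}$. So it changes the heat operators by $O(t)$ in trace norm, uniformly in $\theta$. Since $a$ commutes with $p_1$ and $p_2$, only the diagonal blocks contribute to the supertraces. This proves (2.3).

**(III) $\rho(d_\theta)$ is constant on $(0,\pi/2)$.** Cochains are shifted by one degree in the cone, so (1.5) gives
$$\operatorname{Str}(p_Ye^{-tD_\theta^2})=-\chi+O(t^{1/2}).$$
The heat supertrace of an acyclic complex is zero. Applying this to the two summands at $\theta=0$ gives
$$\operatorname{Str}(p_1e^{-tD_0^2})=\chi+O(t^{1/2}),\qquad\operatorname{Str}(p_2e^{-tD_0^2})=0 .$$
At $\theta=\pi/2$ the roles of $p_1$ and $p_2$ are reversed. Since $\beta_\theta=-\tan\theta\,p_1+\cot\theta\,p_2$, formula (2.3) yields
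$$c(\theta)=-\tan\theta\cos^2\theta\cdot\chi+\cot\theta\sin^2\theta\cdot\chi=0 .$$
Apply Lemma 1.3 on compact subintervals.

**(IV) Two evaluations of the constant.** First let $\theta\to0$ in (1.2). By (2.3), the coefficients $a_j$ converge and the remainder is uniformly $O(t^{1/2})$. By (2.2) and the invertibility of $D_0$, the functions $\Theta_\theta(t)$ decay exponentially as $t\to\infty$, uniformly for small $\theta$.

For fixed $t$, the operator $U_\theta^{-1}e^{-tD_\theta^2/2}U_\theta$ is bounded in trace norm, and it is norm continuous in $\theta$ by (1.4). Its square is therefore continuous in trace norm, so $\Theta_\theta(t)\to\Theta_0(t)$. By dominated convergence, the constant is
$$\rho(d_0)=R(M_1)+R(M_2).$$

Next take $\theta=\pi/4$. Up to a scalar factor, $G_{\pi/4}$ is the endpoint of the family $e^{up_Y}$, $0\le u\le\frac12\log2$. Conjugation by this family changes only $v$, so (1.5) gives $c(u)=-\chi$. By Lemma 1.3, the constant is also
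$$\rho(d_{\pi/4})=R(M)+\tfrac12\chi\log2 .\qquad\square$$

## 3. Applications

### 3.1. Comparison of the two torsions

**Theorem 3.1.** *For every bordism, $R(M)=\frac14\chi(\partial M;\mathcal F)\log2$. If $M$ is of determinant class, this number equals $\log T_{an}-\log T_{Re}$.*

*Proof.* The second statement is Proposition 2.1(ii). We prove the first in four steps. Step (I) is a cut-and-paste computation of the kind found in [KKNO]. The use of surgery on two copies of a manifold in step (II) goes back to Cheeger [Ch].

**(I) Products of a sphere and a disc.** For a compact manifold $M$ with a flat bundle, let $b(M)$ be half the relative torsion of its double. By Proposition 2.2, it does not depend on a metric.

Suppose $X=M_1\cup_YM_2$ is closed, and choose a metric which is a product near $Y$. Apply Theorem 2.3 to $X$, with the two pieces in both orders, and to the two doubles. Comparing the results gives
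$$R(X)=b(M_1)+b(M_2).\tag{3.1}$$

Fix a fiber, take trivial bundles, and put
$$b_k=b(S^k\times\mathbb D^{n-k})=\tfrac12R(S^k\times S^{n-k}),\qquad0\le k\le n .$$
Then $b_k=b_{n-k}$ and $b_0=R(S^n)$. The decomposition
$$S^n=(S^k\times\mathbb D^{n-k})\cup(\mathbb D^{k+1}\times S^{n-k-1})$$
and (3.1) give $b_k+b_{k+1}=b_0$ for $0\le k<n$. Thus $b_k=0$ for odd $k$, and $b_k=b_0$ for even $k$.

If $n$ is odd, then $b_0=b_n=0$. If $n=0$, then $R=0$ by definition. If $n\ge2$ is even, Hodge duality gives $\log T_{an}(S^n)=0$. A generalized triangulation with two critical points has $T_{comb}=1$. For it, $H^0(I)$ and $H^n(I)$ scale lengths by $\operatorname{vol}(S^n)^{-1/2}$ and $\operatorname{vol}(S^n)^{1/2}$, so $T_{met}=1$. In every case, all $b_k$ vanish.

**(II) Closed manifolds.** Let $X$ be closed and connected, and pull $\mathcal F$ back to $X\times[0,1]$. Choose a Morse function on $X\times[0,1]$ with distinct critical values, whose top level is regular and is the whole boundary.

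When a level passes a critical point of index $k$, a piece $S^{k-1}\times\mathbb D^{n+1-k}$ is replaced by $\mathbb D^k\times S^{n-k}$, where $S^{-1}=\emptyset$. The gradient flow identifies the complements of these pieces, together with their flat bundles. Both pieces lie in a ball around the critical point, so $\mathcal F$ is trivial on them.

By (3.1) and step (I), all regular levels have the same $R$. The lowest is empty and the highest is $X\sqcup X$. Hence $R(X)=0$, and $R$ vanishes on all closed manifolds.

**(III) Cylinders.** Put $R'(M)=R(M)-\frac14\chi(\partial M;\mathcal F)\log2$. It is additive under disjoint union and, by Theorem 2.3, under gluing.

Let $Y$ be closed, and let $Z=Y\times[0,1]$ with the product metric and $\partial_-Z=\emptyset$. The complex $E([0,1])$ is the sum of the constants and an acyclic complex $E'$ with eigenvalues $\pi^2k^2>1$, $k\ge1$, in degrees $0$ and $1$. Therefore
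$$E_{sm}(Z)=E_{sm}(Y),\qquad E_{la}(Z)=E_{la}(Y)\oplus\big(E(Y)\otimes E'\big).$$
The heat supertraces of $E(Y)$ and $E'$ are $\chi(Y;\mathcal F)$ and $0$, by the McKean–Singer formula. So the last summand has
$$\zeta(s)=-\chi(Y;\mathcal F)\sum_{k\ge1}(\pi k)^{-2s},\qquad\rho=\tfrac12\chi(Y;\mathcal F)\log2 .$$

A product triangulation of $Z$ collapses to $Y\times\{0\}$, so restriction of cochains to $Y\times\{0\}$ has $\rho=0$. On $E_{sm}(Z)=E_{sm}(Y)$, integration over $Z$ followed by this restriction is integration over $Y$. By Lemma 1.2(c) and step (II),
$$R(Z)=R(Y)+\tfrac12\chi(Y;\mathcal F)\log2=\tfrac14\chi(\partial Z;\mathcal F)\log2 .$$
Thus $R'(Z)=0$. Let $-Z$ be the same cylinder with both ends negative. Gluing $Z$ to $-Z$ gives a closed manifold, so $R'(-Z)=0$ as well.

**(IV) The general case.** Take two copies of $M$. Join the two copies of $\partial_-M$ by a cylinder with both ends positive. Join the two copies of $\partial_+M$ by a cylinder with both ends negative. The result is closed, so steps (II) and (III) give $2R'(M)=0$. $\square$

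### 3.2. Gluing formulas for the two torsions

*Proof of Theorem 3.2.* Triangulate $M$ as in §2.2. Then $C(M_2)$ is a subcomplex of $C(M)$, and the quotient is isometric to $C(M_1)$. Let $\mathcal H_{comb}$ be the resulting cohomology sequence. By Lemma 1.1, $M$ is of determinant class if and only if $\mathcal H_{comb}$ is. In that case
$$\log T_{comb}(M)=\sum_j\log T_{comb}(M_j)+\rho(\mathcal H_{comb}).$$

Integration is an isomorphism $\mathcal H_{an}\to\mathcal H_{comb}$ of weakly exact complexes. By Lemma 1.2(a),(b), one is of determinant class if and only if the other is, and then
$$\log T_{met}(M)=\sum_j\log T_{met}(M_j)+\rho(\mathcal H_{an})-\rho(\mathcal H_{comb}).$$
Adding the two equalities gives the formula for $T_{Re}$. Theorem 2.3 then gives the formula for $T_{an}$. $\square$

## Appendix: On the determinant class hypothesis

Theorem 3.2(i) in the arXiv version of [BFK1] asserts that $M$ is of determinant class whenever the two pieces are. This is false, which is why our Theorem 3.2 is stated with a condition.

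Take $\mathcal A=L^\infty[0,1]$ and the fiber $L^2[0,1]$. Glue two intervals into a circle with holonomy $u(x)=\exp(ie^{-1/x})$. The bundle is trivial on the intervals and on their boundaries, so these are of determinant class for all boundary conditions. The circle has a cochain complex with differential $u-1$, and $\int_0^1\log|u(x)-1|\,dx=-\infty$. So the circle is not of determinant class. For such bundles over the circle, compare [BFK2, Appendix B].
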